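\documentclass{amsart}
\usepackage{amssymb}
\def\dC{{\mathbb C}}
\def\dR{{\mathbb R}}
\def\cN{{\mathcal N}}
\def\cK{{\mathcal K}}
\def\RE{{\rm Re\,}}
\def\IM{{\rm Im\,}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of nonpositive type without holomorphy]
{Local behavior of zeros of nonpositive type of arbitrary generalized Nevanlinna functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q(z)$ be a generalized Nevanlinna function with $\kappa$ negative squares. The motion of the generalized zeros of nonpositive type of $Q_\tau(z)=(Q(z)-\tau)/(1+\tau Q(z))$ at the real line is described for every $\kappa$ and without any holomorphy assumption. A real generalized zero of multiplicity $k$ emits $2k$ half-branches. They have tangents if and only if the boundary argument of $Q(z)$ has one-sided mean values, and all possible angles are found. In general the possible limit configurations are characterized by a Pick matrix. The zeros are absolutely continuous in $\tau$, with derivatives in weak $L^{(2\kappa+1)/(2\kappa)}$, and this exponent is optimal.
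\end{abstract}

\maketitle

\section{Introduction}

A function $Q(z)$, meromorphic in the upper halfplane $\dC^+$, belongs to the class $\mathbf N_\kappa$ of \textit{generalized Nevanlinna functions} if the kernel
\[
 \frac{Q(z)-\overline{Q(w)}}{z-\bar w}
\]
has $\kappa$ negative squares. For $\kappa\ge1$ such a function has, counting multiplicities, $\kappa$ \textit{generalized zeros of nonpositive type} (GZNT) in $\dC^+\cup\dR\cup\{\infty\}$; see \cite{KL77,L} and Theorem \ref{factor}. Along with $Q(z)$ the functions
\[
 Q_\tau(z)=\frac{Q(z)-\tau}{1+\tau Q(z)},\quad \tau\in\dR,\qquad Q_\infty(z)=-\frac1{Q(z)},
\]
belong to $\mathbf N_\kappa$. Their GZNT are the eigenvalues of nonpositive type of a one-parameter family of selfadjoint extensions in a Pontryagin space. A GZNT in $\dC^+$ is an ordinary zero, and its motion is given by the inverse function theorem. The problem is to describe what happens at the real line.

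For $\kappa=1$ de Snoo, Winkler, and Wojtylak \cite[Theorem 4.1]{SWW1} solved this problem when $Q(z)$ is holomorphic and real on an interval around the GZNT. The path then behaves as for one of the functions $-z$, $z^2$, $-z^2$, $z^3$. It arrives and leaves under the angles
\[
 (0,\pi),\quad (\pi/2,\pi),\quad (0,\pi/2),\quad (\pi/3,2\pi/3),
\]
respectively. In \cite{SWW2} they admitted holomorphic continuations which are not real on $\dR$, and this adds the models $e^{i\theta}z^2$, $0<\theta<\pi$. They also proved that for $\kappa=1$ the path is always a Jordan curve.

Two examples show what may happen without a continuation. For $Q(z)=z^\nu$, $2<\nu<3$, the angles are $\pi/\nu$ and $2\pi/\nu$; see \cite{SWW1}. For
\[
 Q(z)=iz^2\exp\bigl(\ep\sin(\log z-i\pi/4)\bigr)
\]
with small $\ep>0$, the path arrives at the origin along a ray and leaves it without a tangent; see Example \ref{osc}.

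In the present paper $\kappa$ and $Q(z)\in\mathbf N_\kappa$ are arbitrary. Let $z_0\in\dR$ be a GZNT of multiplicity $k$. It emits $2k$ half-branches, asymptotically one in each of $2k$ equal sectors. If two of them have a tangent at $z_0$, then all of them do. This happens if and only if the limits
\[
 \xi_\pm=\lim_{\rho\downarrow0}\frac1\rho\int_0^\rho\arg Q(z_0\pm s+i0)\,ds
\]
exist, where the argument is taken in $[0,\pi]$. The angles are then
\[
 \theta_j=\frac{j\pi-\xi_+}{\nu},\quad 1\le j\le 2k,\qquad \nu=2k+\frac{\xi_--\xi_+}{\pi}.
\]
Every point $(\xi_+,\xi_-)$ of the square $[0,\pi]^2$ occurs. For $\kappa=1$ the cases in \cite{SWW1} correspond to the vertices of this square, and those added in \cite{SWW2} to one diagonal. Without tangents there are still sharp restrictions. For instance, when $k=1$ the lower limit of the angle between the two half-branches, taken at $\tau$ and $-\tau$, is at least $\pi/3$. Finally, the GZNT are absolutely continuous in $\tau$, with derivatives in weak $L^{(2\kappa+1)/(2\kappa)}$. In particular the paths are rectifiable and H\"older continuous of order $1/(2\kappa+1)$. Both exponents are optimal.

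Section 2 collects the facts needed about Nevanlinna functions and contains an integral inequality. In Section 3 the function $\log Q(z)$ is inverted near a real GZNT. The half-branches and their tangents are treated in Section 4, and the limit configurations in Section 5. Section 6 deals with regularity.

Several ideas have predecessors. For $\kappa=1$ the inverse of $Q(z)$ on $\dC^-$ is, up to Cayley transforms, the analytic fixed point function of Mej\'\i a and Pommerenke \cite{MP1}. They studied it at a boundary fixed point under a growth condition in \cite{MP2}. Solynin \cite{S} proved that its range is hyperbolically convex, so that for $\kappa=1$ finite length also follows from \cite{BF}. The inversion in Section 3 and its cube root estimate are modelled on arguments from free probability \cite{BB,B}. Theorem \ref{tangent} is related to the converse of Fatou's theorem \cite{Lo}, and rescaling of Weyl functions is a familiar device in spectral asymptotics; see \cite{EKT}.

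\section{Preliminaries}

\subsection{Nevanlinna functions}

Let $M(z)\in\mathbf N_0$, $M\not\equiv0$, and take $\arg M(z)\in[0,\pi]$. The exponential representation \cite{D} reads
\[
 \log M(z)=\log|M(i)|+\frac1\pi\int_\dR\left(\frac1{s-z}-\frac s{s^2+1}\right)\xi(s)\,ds,
\]
where $\xi(s)=\arg M(s+i0)$ is called the \textit{phase} of $M(z)$. Every measurable $\xi$ with $0\le\xi\le\pi$ occurs. Hence the set
\[
 \cN=\{\,N\in\mathbf N_0: |N(i)|=1\,\},
\]
with locally uniform convergence, is homeomorphic to the set of all phases with the weak$^*$ topology of $L^\infty(\dR)$. In particular $\cN$ is compact. The function
\[
 M_\rho(z)=M(\rho z)/|M(i\rho)|,\quad \rho>0,
\]
belongs to $\cN$ and has the phase $\xi(\rho s)$. The Schwarz--Pick inequality will be used in the form
\begin{equation}\label{SP}
 \left|\frac{zM'(z)}{M(z)}\right|\le\frac{\sin\arg M(z)}{\sin\arg z},\quad z\in\dC^+.
\end{equation}

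\subsection{Generalized Nevanlinna functions}

Write $P^\#(z)=\overline{P(\bar z)}$. Part (i) below is the factorization theorem of \cite{DHS,DLLS}. Part (ii) is due to Kre\u\i n and Langer: the generalized Schur function $(Q-\bar w)/(Q-w)$ has exactly $\kappa$ poles; see \cite{ADRS,KL77}.

\begin{theorem}\label{factor}
{\rm (i)} A function $Q\not\equiv0$ belongs to $\mathbf N_\kappa$ if and only if
\[
 Q=\frac{PP^\#}{DD^\#}\,M,
\]
where $M\in\mathbf N_0$, $M\not\equiv0$, and $P,D$ are coprime polynomials with zeros in $\dC^+\cup\dR$ and $\max(\deg P,\deg D)=\kappa$. The polynomials are unique up to constant factors. The GZNT of $Q$ are the zeros of $P$ with their multiplicities, and $\infty$ with multiplicity $\kappa-\deg P$.

{\rm (ii)} If $Q\in\mathbf N_\kappa$ and $w\in\dC^-$, then $Q(z)=w$ has exactly $\kappa$ solutions in $\dC^+$, counting multiplicities.
\end{theorem}

The next lemma is essentially contained in \cite{LLM}.

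\begin{lemma}\label{cont}
Let $Q(z)\in\mathbf N_\kappa$, $\kappa\ge1$. For $w\in\dC^-\cup\dR$ the function $Q(z)-w$ belongs to $\mathbf N_\kappa$, and the unordered $\kappa$-tuple of its GZNT on the Riemann sphere is continuous in $w$. For $w\in\dC^-$ it consists of the solutions of $Q(z)=w$ in $\dC^+$.
\end{lemma}

\begin{proof}
A real $w$ does not change the kernel. If $w\in\dC^-$, a nonnegative kernel is added, so there are at most $\kappa$ negative squares. By Theorem \ref{factor} there are exactly $\kappa$, and the last assertion holds.

Let $w_n\to w$ and let $P_n,D_n,M_n$ be the factors of $Q-w_n$, with coefficient vectors of $P_n$ and $D_n$ of norm one. Along a subsequence $P_n\to P$ and $D_n\to D$. Then $M_n$ converges off a discrete set to a function $M\not\equiv0$, which belongs to $\mathbf N_0$ by normality. Thus $Q-w=PP^\#M/(DD^\#)$. Since $Q-w\in\mathbf N_\kappa$, the polynomials $P$ and $D$ have no common factor. Hence this is the factorization of $Q-w$, and continuity follows.
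\end{proof}

The equations $Q_\tau(z)=w$ and $Q(z)=(w+\tau)/(1-\tau w)$ are equivalent. Letting $w\to0$ in $\dC^-$ one sees that $Q_\tau(z)$ and $Q(z)-\tau$ have the same GZNT, including multiplicities. In the same way, the GZNT of $Q(-1/z)\in\mathbf N_\kappa$ are the images of those of $Q(z)$ under $z\mapsto-1/z$.

\subsection{An integral inequality}

The following lemma is needed only in Section 6. The important point is that the bound does not depend on the poles. Divided differences are denoted by $e[x,s]$ and $e[x,s,t]$.

\begin{lemma}\label{period}
Let $e\in C^2(\dR)$ with $e''\ge2$, and let
\[
 U(x)=e(x)+\sum_{l}\frac{m_l}{(x-s_l)^2},
\]
where the sum is finite, $s_l\in\dR$, and $m_l>0$. Then
\begin{equation}\label{per}
 \int_{\{U<0\}}|U(x)|^{-1/2}\,dx\le\pi .
\end{equation}
Consequently, the set $\{|U|\le\ep\}$ has measure at most $\pi\sqrt{3\ep}$.
\end{lemma}

\begin{proof}
The function $U$ is strictly convex between its poles, and it tends to $+\infty$ at the poles and at $\pm\infty$. Hence $E=\{U<0\}$, if nonempty, consists of intervals $(a_1,b_1),\dots,(a_n,b_n)$, in increasing order. At their endpoints $U$ vanishes, and each gap $(b_j,a_{j+1})$ contains a pole. Only values on $[a_1,b_n]$ will be used, so the terms with poles outside this interval may be included in $e$.

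For $c_j\in[b_j,a_{j+1}]$, $1\le j<n$, put
\[
 \Theta(z)=-\frac{\prod_{j<n}(z-c_j)}{\sqrt{\prod_{j\le n}(z-a_j)(z-b_j)}},\qquad \Theta(z)\sim-\frac1z,\quad z\to\infty .
\]
This is a Nevanlinna function whose phase takes the values $0,\pi/2,\pi$. It equals $\int d\omega(s)/(s-z)$, where $\omega$ is the probability measure on $E$ with density $|\Theta|/\pi$. Thus $\Theta$ increases in each gap. The function $S=\Theta^2$ is rational and nonnegative in the gaps, and in the $j$-th gap $S'(x)$ has the sign of $x-c_j$. Therefore
\begin{equation}\label{balance}
 \sum_{s_l\in(b_j,a_{j+1})}m_lS'(s_l)
\end{equation}
is positive if $c_j=b_j$ and negative if $c_j=a_{j+1}$. By the Poincar\'e--Miranda theorem the $c_j$ can be chosen so that all the sums \eqref{balance} vanish.

Write $S(z)=\sum_a r_a/(z-a)$, where $a$ runs through the endpoints of the intervals. Expand the rational function $(U-e)S$ in partial fractions and use $U(a)=0$. This gives
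\begin{equation}\label{US}
 U(x)S(x)=\sum_l\frac{m_lS(s_l)}{(x-s_l)^2}+\sum_l\frac{m_lS'(s_l)}{x-s_l}+\sum_a r_a\,e[x,a].
\end{equation}
Let $x\in E$. The first sum is nonnegative. So is the second, because by the choice of $c_j$ the $j$-th gap contributes
\[
 \sum_{s_l\in(b_j,a_{j+1})}\frac{m_lS'(s_l)(s_l-c_j)}{(x-s_l)(x-c_j)}\ge0 .
\]
The identity $\sum_a r_a\varphi(a)=\iint\varphi[s,t]\,d\omega(s)\,d\omega(t)$ holds for $\varphi(s)=1/(z-s)$, since $S=\Theta^2$. Hence it holds for polynomials, and then for all $\varphi\in C^1[a_1,b_n]$. So the third sum in \eqref{US} equals $\iint e[x,s,t]\,d\omega(s)\,d\omega(t)\ge1$. It follows that $|U|^{-1/2}\le|\Theta|$ on $E$, which gives \eqref{per}. For the last assertion apply \eqref{per} to $U-2\ep$.
\end{proof}

\section{The inverse of $\log Q(z)$ near a real GZNT}

Let $Q(z)\in\mathbf N_\kappa$ have a real GZNT of multiplicity $k\ge1$. After a translation it is the origin, and by Theorem \ref{factor}
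\begin{equation}\label{form}
 Q(z)=z^{2k}R(z)M(z).
\end{equation}
Here $M(z)\in\mathbf N_0$, $M\not\equiv0$, and $R(z)$ is a real rational function with $R(0)=1$. Near the origin the phase $\xi(s)$ of $M(z)$ coincides with $\arg Q(s+i0)$. Put
\[
 q(\rho)=\rho^{2k}|M(i\rho)|,\quad \rho>0.
\]
By \eqref{SP},
\begin{equation}\label{q}
 2k-1\le \rho q'(\rho)/q(\rho)\le 2k+1 .
\end{equation}
So $q$ is an increasing bijection of $(0,\infty)$; its inverse is denoted by $d(t)$. The letters $c,C$ stand for positive constants, which may depend on $Q(z)$.

Let $\zeta=x+i\theta$ with $0<\theta<\pi$ and $x<x_0$, where $x_0$ is sufficiently negative. Define
\[
 B(\zeta)=2k\zeta+\log R(e^\zeta),\qquad L(\zeta)=\log M(e^\zeta),\qquad G=B+L,
\]
so that $e^{G(\zeta)}=Q(e^\zeta)$. The function $A=\IM B$ increases from $0$ to $2k\pi$ as $\theta$ runs from $0$ to $\pi$, and
\begin{equation}\label{AG}
 A\le\IM G\le A+\pi .
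\end{equation}

\begin{proposition}\label{inv}
For some $u_0$ the function $G$ has a holomorphic inverse $\Phi$ on
\[
 \Pi=\{\,w:\RE w<u_0,\ \pi<\IM w<2k\pi\,\},
\]
with $\RE\Phi'\ge c$. It extends continuously to $\overline\Pi$, where
\begin{gather}
 |\Phi(w)-\Phi(w')|\le C|w-w'|^{1/3}\quad\mbox{for } |w-w'|\le1,\label{hol}\\
 |\RE\Phi(w)-\log d(e^{\RE w})|\le C,\qquad \IM w-\pi\le A(\Phi(w))\le\IM w.\label{pos}
\end{gather}
If $R=1$, one may take $x_0=u_0=\infty$, the constants depend only on $k$, and $\Phi(G(\zeta))=\zeta$ whenever $\pi\le\IM G(\zeta)\le2k\pi$.
\end{proposition}

\begin{proof}
\textit{Step 1.} It will be shown that
\begin{equation}\label{key}
 |L'|\le\RE B'-c\sin^2\theta\quad\mbox{whenever}\quad \pi\le\IM G\le2k\pi .
\end{equation}
Passing to $-\overline{Q(-\bar z)}$ replaces $\theta$ by $\pi-\theta$ and $\IM G$ by $(2k+1)\pi-\IM G$. So assume $\theta\le\pi/2$. If $\theta\ge\pi/(5k)$, then \eqref{SP} gives $|L'|\le k/\sin(\pi/5)<1.8k$, while $B'=2k+O(e^x)$.

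If $\theta<\pi/(5k)$, then $0<A<\pi/2$ and $\IM L\ge\pi-A$, so that $|L'|\le\sin A/\sin\theta$. Put $\lambda=B'(x)=2k+O(e^x)$. Since $B$ is real for $\theta=0$,
\[
 A=\lambda\theta+O(e^x\theta^3),\qquad \RE B'=\lambda+O(e^x\theta^2).
\]
Moreover
\[
 \lambda\sin\theta-\sin\lambda\theta=\lambda\int_0^\theta(\cos s-\cos\lambda s)\,ds\ge c\theta^3.
\]
This proves \eqref{key} if $x_0$ is sufficiently negative.

By \eqref{key} one has $|\RE B'+L'|^2\le2\,\RE B'\,\RE G'$. Since also $|\IM B'|\le C\sin\theta$, it follows that on the same set
\begin{equation}\label{G'}
 |G'|\le C,\qquad \RE G'\ge c\sin^2\theta,\qquad |G'|^2\le C\,\RE G'.
\end{equation}

\textit{Step 2.} Let $\pi<v<2k\pi$ and fix $x$. By \eqref{AG}, $\IM G-v$ is negative for $\theta$ near $0$ and positive for $\theta$ near $\pi$. At each of its zeros $\partial_\theta\IM G=\RE G'>0$. So there is exactly one zero $\theta_v(x)$, and it is analytic in $x$. Along this level curve
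\[
 \frac{d}{dx}\RE G=|G'|^2/\RE G'>0.
\]
Hence $G$ is injective on $\Omega=\{\pi<\IM G<2k\pi\}$.

Let $\zeta\in\Omega$. Each point of the segment from $\zeta$ to $x+i\pi/2$ belongs to $\Omega$ or satisfies $\sin\theta\ge\sin(\pi/(5k))$, by \eqref{AG} and the uniqueness of $\theta_v(x)$. So $G'$ is bounded on this segment, and
\begin{equation}\label{ReG}
 |\RE G(\zeta)-\log q(e^x)|\le C,\quad \zeta\in\Omega .
\end{equation}
Therefore $G(\Omega)$ contains a half-strip $\Pi$. The bound $\RE\Phi'\ge c$ follows from \eqref{G'}, and \eqref{pos} on $\Pi$ follows from \eqref{ReG}, \eqref{q}, and \eqref{AG}.

\textit{Step 3.} Decrease $u_0$ by $k\pi$. Let $\eta$ be the distance from $\IM w$ to $\{\pi,2k\pi\}$ and let $\theta=\IM\Phi(w)$. The disc of radius $\eta$ around $w$ is mapped by $\Phi$ into the strip $0<\IM\zeta<\pi$. Hence $|\Phi'(w)|\le2\sin\theta/\eta$ by the Schwarz--Pick inequality. By \eqref{G'} also $|\Phi'(w)|\le C/\sin^2\theta$. Together these give $|\Phi'(w)|\le C\eta^{-2/3}$. Integration yields \eqref{hol} and the continuous extension.

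If $R=1$, all terms $O(e^x)$ vanish and no restriction on $x$ is needed. The last assertion holds on $\Omega$, and it follows for the remaining $\zeta$ by continuity, since $G$ is open.
\end{proof}

The \textit{half-branches} of $Q(z)$ at the origin are defined by $\gamma_j(0)=0$ and
\[
 \gamma_j(t)=\exp\Phi(\log t+ij\pi),\qquad 0<t\le t_0,\quad 1\le j\le2k,
\]
with $t_0$ small. For the function $z^{2k}N(z)$, $N\in\cN$, the corresponding objects are denoted by $G_N$, $\Phi_N$, and $\gamma_j^N(t)$; here all $t>0$ are allowed.

\begin{lemma}\label{stab}
Let $s>0$ and $1\le j\le 2k$.
\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item The map $N\mapsto\gamma^N_j(s)$ is continuous on $\cN$.
\item If $t_n\downarrow0$ and $M_{d(t_n)}\to N$, then $\gamma_j(st_n)/d(t_n)\to\gamma_j^N(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (ii) put $\rho_n=d(t_n)$ and
\[
 G_n(\zeta)=G(\zeta+\log\rho_n)-\log t_n,\qquad \Phi_n(w)=\Phi(w+\log t_n)-\log\rho_n .
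\]
Then $G_n(\Phi_n(w))=w$, and $G_n\to G_N$ locally uniformly in $0<\IM\zeta<\pi$. By \eqref{q}, \eqref{hol}, and \eqref{pos} the $\Phi_n$ are bounded and equicontinuous on compact subsets of $\pi\le\IM w\le2k\pi$. Any subsequential limit $\Psi$ satisfies $\IM w-\pi\le2k\,\IM\Psi(w)\le\IM w$. For $\pi<\IM w<2k\pi$ this gives $0<\IM\Psi(w)<\pi$, so that $G_N(\Psi(w))=w$. Hence $\Psi=\Phi_N$, by continuity also on the boundary. The proof of (i) is the same, with $\Phi_n=\Phi_{N_n}$.
\end{proof}

\section{Local behavior of the GZNT at the real line}

The first theorem lists the properties shared by all real GZNT.

\begin{theorem}\label{main}
Let $Q(z)\in\mathbf N_\kappa$ have a GZNT of multiplicity $k$ at the origin. Then for sufficiently small $t_0$ and $0<t\le t_0$ the following statements hold.
\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
\item The GZNT of $Q_{-t}(z)$ near the origin are the points $\gamma_j(t)$ with odd $j$, and those of $Q_t(z)$ are the points $\gamma_j(t)$ with even $j$. All of them are simple.
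\item $|\gamma_j(t)|$ is strictly increasing and $c\,d(t)\le|\gamma_j(t)|\le C\,d(t)$. In particular,
\[
 c\,t^{1/(2k-1)}\le|\gamma_j(t)|\le C\,t^{1/(2k+1)} .
\]
\item One has
\[
 \frac{(j-1)\pi}{2k}-C\,d(t)\le\arg\gamma_j(t)\le\frac{j\pi}{2k}+C\,d(t).
\]
Only $\gamma_1(t)$ and $\gamma_{2k}(t)$ can be real, and each $\gamma_j$ is analytic wherever it is nonreal.
\item $\gamma_1(t)$ is real for all small $t$ if and only if $\xi=\pi$ a.e. on some interval $(0,\ep)$. Likewise, $\gamma_{2k}(t)$ is real for all small $t$ if and only if $\xi=0$ a.e. on some interval $(-\ep,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The statements (ii) and (iii) follow from Proposition \ref{inv}, \eqref{q}, and \eqref{G'}.

(i) Take a closed disc around the origin which contains no other GZNT of $Q(z)$. By Lemma \ref{cont} it contains exactly $k$ GZNT of $Q(z)-w$ for small $w\in\dC^-\cup\dR$. For $w=te^{iv}$, $\pi<v<2\pi$, these must be the $k$ distinct zeros
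\[
 \exp\Phi(\log t+iv+2\pi il),\quad 0\le l<k.
\]
Let $v\to\pi$ or $v\to2\pi$ and apply Lemma \ref{cont} again. The limits are distinct by (iii).

(iv) By symmetry it suffices to consider $\gamma_1$. If $\xi=\pi$ on $(0,\ep)$, the Poisson formula gives
\[
 \pi-\arg M(z)\le\arg z+\pi-\arg(z-\ep)=(1+O(|z|))\arg z .
\]
Since $A=(2k+O(e^x))\theta$, it follows that $\IM G>\pi$ for all sufficiently negative $x$. A nonreal $\gamma_1(t)$ would give a point with $\IM G=\pi$.

Conversely, let $\gamma_1(t)$ be real for small $t$. By \eqref{hol} and \eqref{pos}, $\theta_v(x)\to0$ as $v\downarrow\pi$ for every sufficiently negative $x$. For these $x$ and all $\theta$ one has $\IM G>\pi$, that is, $\IM L>\pi-A$. Now let $\theta\to0$.
\end{proof}

\begin{theorem}\label{tangent}
In the situation of Theorem \ref{main} the following statements are equivalent:
\begin{enumerate}\def\labelenumi{\rm (\roman{enumi})}
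\item $\arg\gamma_j(t)$ has a limit as $t\downarrow0$ for at least two indices $j$;
\item $\arg\gamma_j(t)$ has a limit as $t\downarrow0$ for all $j$;
\item both limits $\xi_\pm=\lim_{\rho\downarrow0}\rho^{-1}\int_0^\rho\xi(\pm s)\,ds$ exist.
\end{enumerate}
In this case, with $\nu=2k+(\xi_--\xi_+)/\pi$ and $\theta_j=(j\pi-\xi_+)/\nu$,
\begin{equation}\label{asym}
 \lim_{t\downarrow0}\frac{\gamma_j(st)}{d(t)}=s^{1/\nu}e^{i\theta_j},\qquad s>0,\quad 1\le j\le2k .
\end{equation}
\end{theorem}

\begin{proof}
Testing against indicator functions of intervals shows that (iii) means the following: as $\rho\downarrow0$, the phase $\xi(\rho s)$ converges weak$^*$ to the function equal to $\xi_\pm$ for $\pm s>0$. Equivalently,
\begin{equation}\label{power}
 M_\rho(z)\to e^{i\xi_+}z^{\nu-2k},\quad \rho\downarrow0 .
\end{equation}
For this limit $N$ one has $\Phi_N(w)=(w-i\xi_+)/\nu$. So by Lemma \ref{stab} the statement (iii) implies \eqref{asym} and (ii). Clearly (ii) implies (i).

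Assume that $\arg\gamma_j(t)\to\theta_j$ and $\arg\gamma_l(t)\to\theta_l$ for some $j<l$. Let $N$ be any cluster point of $M_\rho$ as $\rho\downarrow0$. By Lemma \ref{stab}, the function $\IM\Phi_N$ equals $\theta_j$ on the line $\IM w=j\pi$ and $\theta_l$ on the line $\IM w=l\pi$. Between these lines it is bounded, harmonic, and continuous up to the boundary. Hence it is an affine function of $\IM w$ there. Since $\Phi_N$ is not constant, $\Phi_N(w)=(w-b)/\nu$, where the real numbers $\nu$ and $\IM b$ are determined by $\theta_j$ and $\theta_l$. By the identity theorem $G_N(\zeta)=\nu\zeta+b$, so that
\[
 \arg N(z)=(\nu-2k)\arg z+\IM b,\quad z\in\dC^+.
\]
Thus the phase of $N$ is constant on each half-axis, with values independent of the cluster point. Since $\cN$ is compact, \eqref{power} follows.
\end{proof}

\begin{corollary}\label{angles}
Numbers $0\le\theta_1\le\dots\le\theta_{2k}\le\pi$ are the tangent angles at a real GZNT of multiplicity $k$ of some generalized Nevanlinna function if and only if they form an arithmetic progression whose difference is at least $\max(\theta_1,\pi-\theta_{2k})$.
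\end{corollary}

\begin{proof}
In Theorem \ref{tangent} the difference is $\pi/\nu$, while $\theta_1=(\pi-\xi_+)/\nu$ and $\pi-\theta_{2k}=\xi_-/\nu$. Conversely, for a progression as stated these formulas define $\nu$ and $\xi_\pm\in[0,\pi]$ with $\nu=2k+(\xi_--\xi_+)/\pi$. Then $e^{i\xi_+}z^\nu\in\mathbf N_k$ has the given angles.
\end{proof}

\begin{remark}
Condition \eqref{power} holds whenever $Q(z)/z^\nu$ has a finite nonzero nontangential limit at the origin for some real $\nu$. This covers every function with a holomorphic continuation. For $k=1$ the cases (1), (2a), (2b), and (3) of \cite[Theorem 4.1]{SWW1} correspond to
\[
 (\xi_+,\xi_-)=(\pi,0),\quad (0,0),\quad (\pi,\pi),\quad (0,\pi),
\]
and Theorem \ref{main} (iv) tells which half-branches are real. The right angles in \cite[Theorem 4.2]{SWW2} correspond to $\xi_+=\xi_-$.
\end{remark}

\begin{example}\label{osc}
One tangent is not enough in Theorem \ref{tangent}. Fix $j$, let $\vartheta=(2j-1)\pi/(4k)$ and $0<\ep<\pi/(2\sinh\pi)$, and put
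\[
 Q(z)=z^{2k}M(z),\qquad M(z)=i\exp\bigl(\ep\sin(\log z-i\vartheta)\bigr).
\]
Then $\IM L=\pi/2+\ep\cos x\,\sinh(\theta-\vartheta)\in(0,\pi)$, so that $Q(z)\in\mathbf N_k$. Since $\IM G=j\pi$ for $\theta=\vartheta$, the half-branch $\gamma_j$ is a ray. For $s>0$ the phase is $\pi/2-\ep\sinh\vartheta\cos(\log s)$, which has no mean value at the origin. Hence no other half-branch has a tangent.
\end{example}

\section{Paths without tangents}

By Theorem \ref{main} the vector $(\gamma_1(t),\dots,\gamma_{2k}(t))/|\gamma_1(t)|$ stays bounded. Its cluster points as $t\downarrow0$ will be called the \textit{limit configurations} of $Q(z)$. Let $\cK^\circ$ be the set of all $(z_1,\dots,z_{2k})$ with
\[
 |z_1|=1,\qquad \frac{(j-1)\pi}{2k}<\arg z_j<\frac{j\pi}{2k},
\]
for which
\begin{equation}\label{pick}
 \left(\frac{(-1)^jz_j^{-2k}-(-1)^l\bar z_l^{\,-2k}}{z_j-\bar z_l}\right)_{j,l=1}^{2k}\ge0,
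\end{equation}
and let $\cK$ be its closure in $\dC^{2k}$.

\begin{theorem}\label{config}
At a real GZNT of multiplicity $k$ of any generalized Nevanlinna function, every limit configuration belongs to $\cK$. There is a single function $Q(z)\in\mathbf N_k$ for which every point of $\cK$ is a limit configuration.
\end{theorem}

\begin{proof}
For $N\in\cN$ put $\Gamma(N)=(\gamma_j^N(1))_j/|\gamma^N_1(1)|$. By Lemma \ref{stab} the set $\Gamma(\cN)$ is compact, and the limit configurations of $Q(z)$ are the points $\Gamma(N)$ for which $N$ is a cluster point of $M_\rho$ as $\rho\downarrow0$. It will be shown that $\Gamma(\cN)=\cK$.

Let $(z_j)\in\cK^\circ$. By Pick's interpolation theorem \cite{D} there is $N\in\mathbf N_0$ with $z_j^{2k}N(z_j)=(-1)^j$. The number $2k\arg z_j+\arg N(z_j)$ lies in $((j-1)\pi,(j+1)\pi)$, so it equals $j\pi$. By the last assertion of Proposition \ref{inv}, $z_j$ is the point with $t=1$ on the $j$-th half-branch of $z^{2k}N(z)$. Hence $(z_j)=\Gamma(N_\rho)$, where $\rho^{2k}|N(i\rho)|=1$. This proves $\cK\subset\Gamma(\cN)$.

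Conversely, let $N\in\cN$ have phase $\xi$, and let $N^\ep\in\cN$ have phase $(1-\ep)\xi+\ep\pi/2$. Then $\ep\pi/2\le\arg N^\ep\le\pi-\ep\pi/2$, so that
\[
 \IM w-\pi+\ep\pi/2\le 2k\,\IM\Phi_{N^\ep}(w)\le\IM w-\ep\pi/2 .
\]
Thus the points $z_j=\gamma_j^{N^\ep}(1)$ lie in the open sectors, and $N^\ep(z_j)=(-1)^jz_j^{-2k}$. This gives \eqref{pick}, a condition invariant under dilations. So $\Gamma(N^\ep)\in\cK^\circ$, and $\ep\to0$ gives $\Gamma(N)\in\cK$.

Finally, let $(\xi_n)$ be a weak$^*$ dense sequence of phases in which each term is repeated infinitely often. Choose $\rho_n\downarrow0$ so that the sets $\rho_n/n<|s|<n\rho_n$ are disjoint. Put $\xi(s)=\xi_n(s/\rho_n)$ on the $n$-th set and $\xi(s)=0$ elsewhere. If $M\in\cN$ has this phase, then every $N\in\cN$ is a cluster point of $M_{\rho_n}$. So $Q(z)=z^{2k}M(z)$ has the required property.
\end{proof}

\begin{corollary}
At a simple real GZNT, placed at the origin,
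\[
 \liminf_{t\downarrow0}\bigl(\arg\gamma_2(t)-\arg\gamma_1(t)\bigr)\ge\frac\pi3,\qquad
 \limsup_{t\downarrow0}\,\cosh\log\left|\frac{\gamma_2(t)}{\gamma_1(t)}\right|\le1+\sqrt3 .
\]
Both bounds are attained in $\mathbf N_1$.
\end{corollary}

\begin{proof}
Let $k=1$ and put $\theta_j=\arg z_j$, $a=\cos\theta_1$, $b=-\cos\theta_2$, and $\lambda=\cosh\log|z_2/z_1|$. Then $0<a,b<1\le\lambda$. Condition \eqref{pick} says that the hyperbolic distance between $-z_1^{-2}$ and $z_2^{-2}$ does not exceed that between $z_1$ and $z_2$. Taking hyperbolic cosines gives
\[
 \frac{2\lambda^2-1+(2a^2-1)(2b^2-1)}{4ab\sin\theta_1\sin\theta_2}\le\frac{\lambda+ab}{\sin\theta_1\sin\theta_2},
\]
that is, $\lambda^2-2ab\lambda\le a^2+b^2$. A solution $\lambda\ge1$ exists if and only if $a+b\ge1$. Since $a+b\le2\sin((\theta_2-\theta_1)/2)$, this forces $\theta_2-\theta_1\ge\pi/3$, with equality for $a=b=1/2$. The supremum of $\lambda$ is $1+\sqrt3$, approached as $a,b\to1$. Now apply Theorem \ref{config}.
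\end{proof}

\section{Regularity of the paths}

A GZNT moves fast where $Q'(z)$ is small. The next proposition bounds the set of values taken at such points.

\begin{proposition}\label{sard}
There are absolute constants $\delta,C>0$ with the following property. Let $f(z)=z^2g(z)N(z)$, where $N\in\cN$ and $g$ is holomorphic in $|z|<1$, real on $(-1,1)$, and $|g-1|\le\delta$. Then for every $\ep>0$ the set
\[
 \{\,f(z): z\in\dC^+,\ |z|<\delta,\ \IM f(z)\le0,\ |f'(z)|\le\ep\,\}
\]
is covered by countably many discs whose radii have sum at most $C\ep^{3/2}$.
\end{proposition}

\begin{proof}
\textit{Step 1: a change of variable.} Write
\[
 N(z)=a+\int_{\dR\cup\{\infty\}}E_s(z)\,d\sigma(s),\qquad E_s(z)=\frac{1+sz}{s-z},\quad E_\infty(z)=z,
\]
with $a\in\dR$, $\sigma\ge0$, and $a^2+\|\sigma\|^2=1$. Put $\psi(u)=u\pm u^2/2-u^3$, with the sign chosen so that $\pm a\ge0$. It suffices to prove the assertion for $F=f\circ\psi$. The claim is that for $u\in\dC^+$ in a fixed disc $|u|<\delta_2$
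\begin{equation}\label{normal}
 F(u)=H(u)+\int_\dR\frac{d\mu(s)}{s-u},\qquad \RE H'''\ge2,\quad |H'''|\le C,
\end{equation}
where $\mu$ is a finite positive measure, and $H$ is holomorphic in the whole disc and real on its diameter.

For small $s$ subtract from $\psi^2g(\psi)E_s(\psi)$ its principal part at $\tilde s=\psi^{-1}(s)$, namely
\[
 \frac{s^2g(s)(1+s^2)}{\psi'(\tilde s)}\,\frac1{\tilde s-u}.
\]
The coefficient is nonnegative, and the remainder $H_s(u)$ is holomorphic in $(s,u)$ near $(0,0)$. First let $g=1$. Then $H_0=-\psi$, so there is $\delta_1>0$ with $H_s'''(0)\ge4$ for $|s|\le\delta_1$. For $|s|>\delta_1$ subtract nothing and put $H_s=\psi^2g(\psi)E_s(\psi)$. For $g=1$ this gives
\[
 H_s'''(0)=6(1\pm s^{-1}+s^{-2})\ge4 .
\]
Moreover $(a\psi^2)'''(0)=6|a|$. Hence $H=a\psi^2g(\psi)+\int H_s\,d\sigma(s)$ satisfies $H'''(0)\ge4$ when $g=1$. Now $H$ depends linearly on $g$, and $|H|\le C\sup|g|$ in a fixed disc. Cauchy's estimates give \eqref{normal} if $\delta$ and $\delta_2$ are small.

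\textit{Step 2: estimates near one point.} Let $W$ be the set of all $u=x+iy\in\dC^+$ with $|u|<\delta_2/20$, $\IM F(u)\le0$, and $|F'(u)|\le\ep$. By \eqref{normal},
\[
 \frac{\IM F(u)}y-\RE F'(u)=\frac1{4y}\int_{-y}^y(y^2-t^2)\,\RE H'''(x+it)\,dt+2y^2\int\frac{d\mu(s)}{|s-u|^4}.
\]
For $u\in W$ the left side is at most $\ep$, so that
\begin{equation}\label{fourth}
 1+\int\frac{d\mu(s)}{|s-u|^4}\le\frac{C\ep}{y^2}.
\end{equation}
For $u\in W$ and $K\in\{1,15\}$ put
\[
 F_{u,K}(z)=H(z)+\int_{|s-x|\ge2Ky}\frac{d\mu(s)}{s-z}.
\]
Then
\begin{equation}\label{local}
 \mu(\{|s-x|<2Ky\})\le C\ep y^2,\qquad |F'_{u,K}(z)|\le C\ep\quad\mbox{for } |z-x|\le Ky .
\end{equation}
The first bound is immediate from \eqref{fourth}. It implies $|F'_{u,K}|\le C\ep$ at $u$, and by symmetry at $\bar u$. On the disc $|z-x|\le Ky$ the estimate \eqref{fourth} gives $|F'''_{u,K}|\le C\ep/y^2$. Linear interpolation of $F'_{u,K}$ at $u$ and $\bar u$ now yields the second bound.

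\textit{Step 3: the covering.} By Vitali's lemma there are points $u_j=x_j+iy_j\in W$ such that the intervals $(x_j-3y_j,x_j+3y_j)$ are disjoint and every $u\in W$ satisfies $|u-x_j|\le15y_j$ for some $j$. For such $u$, the inequality $\IM F(u)\le0$ and \eqref{local} give
\[
 \int_{|s-x_j|<30y_j}\frac{d\mu(s)}{|s-u|^2}\le-\frac{\IM F_{u_j,15}(u)}{\IM u}\le C\ep .
\]
Since $|s-u|\le45y_j$ in this integral, $|F(u)-F_{u_j,15}(u)|\le C\ep y_j$. So $F(u)$ lies in the disc of radius $C\ep y_j$ around $F_{u_j,15}(x_j)$. It remains to show that $\sum y_j\le C\sqrt\ep$, and for this the family may be assumed finite.

Let $I_j=[x_j-y_j,x_j+y_j]$, $I_j^*=(x_j-2y_j,x_j+2y_j)$, and
\[
 U(x)=H'(x)+\int_{\dR\setminus\bigcup I_l^*}\frac{d\mu(s)}{(s-x)^2}.
\]
On $I_j$ this function differs from $F'_{u_j,1}$ by the integrals over the sets $I_l^*$, $l\ne j$. The distance between $I_l^*$ and $I_j$ is at least $y_l$. Hence by \eqref{local}
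\[
 \int_{\bigcup I_j}|U|\,dx\le C\ep\sum y_j+\sum\frac{2\mu(I_l^*)}{y_l}\le C\ep\sum y_j .
\]
Therefore $|U|\le C\ep$ on a subset of $\bigcup I_j$ of measure at least $\sum y_j$. The measure in the definition of $U$ can be replaced by a finite sum of point masses, with an error at most $\ep$ on $\bigcup I_j$. Furthermore, $H'$ can be extended from $[-\delta_2/2,\delta_2/2]$ to $\dR$ with second derivative at least $2$. Lemma \ref{period} now gives $\sum y_j\le C\sqrt\ep$.
\end{proof}

Let $p>1$. A curve $\gamma$ on a compact interval is absolutely continuous with derivative in weak $L^p$, that is, $|\{|\gamma'|>\lambda\}|\le C\lambda^{-p}$ for all $\lambda>0$, if and only if
\begin{equation}\label{weak}
 \sum_l|\gamma(b_l)-\gamma(a_l)|\le C\Bigl(\sum_l(b_l-a_l)\Bigr)^{1-1/p}
\end{equation}
for all finite families of disjoint intervals $(a_l,b_l)$. Indeed, both conditions amount to absolute continuity together with $\int_E|\gamma'|\le C|E|^{1-1/p}$ for measurable $E$. In the form \eqref{weak} the property passes to pointwise limits, and it contains H\"older continuity of order $1-1/p$.

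\begin{theorem}\label{reg}
At a real GZNT of multiplicity $k$ every half-branch $\gamma_j$ is absolutely continuous on some interval $[0,t_0]$, and $\gamma_j'$ belongs to weak $L^p$ with $p=(2k+1)/(2k)$.
\end{theorem}

\begin{proof}
It suffices to prove the weak type bound for the analytic curves
\[
 \gamma(t)=\exp\Phi(\log t+iv),\quad \pi<v<2k\pi,
\]
with a constant independent of $v$. Put $m=2k-1$ and, with the factors in \eqref{form},
\[
 \widetilde Q(z)=z^2R(z)^{1/m}\widetilde M(z),\qquad \widetilde M(z)=(-1/z)^{1-1/m}M(z)^{1/m}.
\]
As a weighted geometric mean of Nevanlinna functions, $\widetilde M(z)$ belongs to $\mathbf N_0$. Moreover $\widetilde Q(e^\zeta)=-\exp((G(\zeta)-i\pi)/m)$, so that
\[
 \widetilde Q(\gamma(t))=t^{1/m}e^{i\vartheta},\qquad \vartheta=\pi+(v-\pi)/m\in(\pi,2\pi).
\]

For small $T>0$ let $\rho=C_1d(T)$. By \eqref{pos} the constant $C_1$ can be chosen so that $|\gamma(t)|<\delta\rho$ for $t\le T$. The function
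\[
 f(z)=\widetilde Q(\rho z)/q(\rho)^{1/m}=z^2R(\rho z)^{1/m}\widetilde M_\rho(z)
\]
satisfies the assumptions of Proposition \ref{sard}, and
\[
 f(\gamma(t)/\rho)=se^{i\vartheta},\qquad s=(t/q(\rho))^{1/m}.
\]
By \eqref{q}, $q(\rho)$ is comparable to $T$. So $ds/dt$ is comparable to $1/T$ on $[T/2,T]$, and there $|\gamma'(t)|>\lambda$ implies $|f'(\gamma(t)/\rho)|\le C\rho/(T\lambda)$. Since $\rho/T\le CT^{-1/p}$, Proposition \ref{sard} gives
\begin{equation}\label{dyadic}
 |\{\,t\in[T/2,T]:|\gamma'(t)|>\lambda\,\}|\le C\lambda^{-3/2}\,T^{1-3/(2p)} .
\end{equation}

If $k=1$, then $s$ is linear in $t$. The same argument then applies to the whole interval $(0,T]$, which is the assertion with $p=3/2$. If $k\ge2$, the exponent of $T$ in \eqref{dyadic} is negative. Summation over all $T=2^{-n}t_0\ge\lambda^{-p}$ gives at most $C\lambda^{-p}$, and the remaining values of $t$ fill an interval of length at most $\lambda^{-p}$.
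\end{proof}

\begin{theorem}\label{global}
Let $Q(z)\in\mathbf N_\kappa$, $\kappa\ge1$. Then $Q_\tau(z)$ has a multiple GZNT for only finitely many $\tau$. With $\tau=\tan s$, $|s|\le\pi/2$, the GZNT of $Q_\tau(z)$ can be labelled as absolutely continuous curves $\alpha_1(s),\dots,\alpha_\kappa(s)$ on the Riemann sphere, whose spherical derivatives belong to weak $L^{(2\kappa+1)/(2\kappa)}$. In particular these curves have finite length and are H\"older continuous of order $1/(2\kappa+1)$. Neither exponent can be increased, and weak $L^p$ cannot be replaced by $L^p$.
\end{theorem}

\begin{proof}
Since $(Q_{\tan s_0})_{\tan s}=Q_{\tan(s_0+s)}$, the local statements need only be checked at $s=0$. By Lemma \ref{cont} each GZNT of $Q(z)$ can be treated separately; let $k\le\kappa$ be its multiplicity. For a real GZNT use Theorems \ref{main} and \ref{reg}, and for a GZNT at $\infty$ apply them to $Q(-1/z)$. A GZNT in $\dC^+$ splits, on either side of $\tau=0$, into $k$ distinct zeros which are holomorphic functions of $|\tau|^{1/k}$.

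Thus on each side of every $s_0$ there is an interval with a labelling which satisfies \eqref{weak} in the chordal metric, with $p=(2\kappa+1)/(2\kappa)$. On these intervals the GZNT are simple for $s\ne s_0$. By compactness $[-\pi/2,\pi/2]$ splits into finitely many subintervals of such intervals, and the labellings can be joined at the endpoints.

For $Q(z)=z^{2\kappa+1}$ one has $|\alpha_j|=|\tau|^{1/(2\kappa+1)}$, which proves the last assertion.
\end{proof}

\end{document}
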